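\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\arxiv}[1]{{\tt arXiv:#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\rr}{\mathfrak r}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\tabA}{\mathsf A}
\newcommand{\tabT}{\mathsf T}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\parity}{\operatorname{par}}

\title[Whittaker coinvariants of Verma supermodules]{Whittaker
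coinvariants of Verma supermodules for $\mathrm{GL}(m|n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification}: 17B10, 17B37.}

\begin{document}

\begin{abstract}
Let $W$ be the principal finite $W$-algebra of $\gl_{m|n}(\C)$. We give
a short proof of the theorem of Brundan and Goodwin that the Whittaker
coinvariants of a Verma supermodule for $\gl_{m|n}(\C)$ form a Verma
supermodule for $W$. One commutator identity shows that the
coinvariants are cyclic. Their dimension and highest weight are then
read off from the case of a generic highest weight.
\end{abstract}

\maketitle

\section{Introduction}

This article revisits the central theorem of \cite{BG}, where Brundan
and Goodwin related category $\mathcal O$ for $\g=\gl_{m|n}(\C)$ to the
{\em principal $W$-algebra} $W$ studied in \cite{BBG}. Assume that
$m\leq n$. A good grading for a principal nilpotent element
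$e\in\g_{\bar 0}$ splits $\g$ into a negative part $\m$ and a
non-negative part $\p$, and pairing with $e$ defines a character $\chi$
of $\m$. Write $\m_\chi$ for the space of all $x-\chi(x)$ with
$x\in\m$. Then $W$ is a subalgebra of $U(\p)$ which acts on the
{\em Whittaker coinvariants} $H_0(M):=M/\m_\chi M$ of every $\g$-module
$M$.

The Verma supermodules $M(\tabA)$ for $\g$, induced from the upper
triangular Borel subalgebra, are labelled by two-rowed tableaux $\tabA$
with complex entries. The same tableaux label the Verma supermodules
$\overline M(\tabA)$ for $W$, which have dimension $2^m$. According to
\cite[Theorem 3.14]{BG},
$$
H_0(M(\tabA))\cong\overline M(\tabA)
$$
for every $\tabA$. The description in \cite{BG} of $H_0$ on irreducible
modules rests on this isomorphism, as do the computation of the center
of $W$ and the realization of $H_0$ as a quotient functor. We reprove it
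in Theorem~\ref{main}, for all pyramids and all tableaux, and with the
correct parity.

The original proof \cite[Appendix A]{BG} has three stages. First, a
straightening process and a further double induction, on the length and
the weight of a monomial, produce a spanning set for $H_0(M(\tabA))$.
Next, an analysis of the lower order terms of the odd generators of $W$
shows that this is a highest weight module. Finally, its dimension and
highest weight are found in a Grothendieck group. The last stage needs
the exactness of $H_0$, which is derived from Skryabin's equivalence and
the non-commutative Artin--Rees lemma.

We replace the first two stages by a single induction on the degree in
the good grading; see Lemma~\ref{span}. The point is that, modulo lower
degree, odd elements of $\m$ act as partial derivatives on an exterior
algebra. Every monomial which omits a variable is a derivative with
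respect to that variable, so it can be discarded. No lower order term
ever has to be examined. For the third stage, we take the entries of
$\tabA$ to be indeterminates. Over the field of rational functions,
$M(\tabA)$ is induced from $\p$, so its coinvariants are given by the
PBW theorem. Their dimension equals the size of our spanning set. This
forces the coinvariants over the polynomial ring to be free, and the
theorem follows on specializing. In particular, we need neither the
exactness of $H_0$ nor any facts about category $\mathcal O$ or
irreducible $W$-modules. Besides the PBW theorem and the Casimir element
for $\g$, we use only the generators and triangular decomposition of $W$
from \cite{BBG}, which enter already into the definition of
$\overline M(\tabA)$. No result of \cite{BG} is assumed.

Several of the ingredients come from earlier work. Our cyclic vector is
the one found in \cite[Appendix A]{BG}. That proof also obtains
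relations by applying odd elements of $\m$, and it uses the good grading
in its second stage. The filtration defined by the good grading is a
standard tool for finite $W$-algebras; see e.g.\ \cite{BGK}. Dual bases
for the form $\chi([\cdot,\cdot])$, as in Lemma~\ref{dual}, go back to
Premet and Skryabin \cite{P}. Lemma~\ref{generic} is a generic case of
Serganova's odd reflections, and Lemma~\ref{prime} is essentially
contained in \cite[\S8]{BBG} and \cite[Corollary 3.12]{BG}; we include
their short proofs. Deforming the highest weight is a classical device
\cite{J}, and universal Verma modules for finite $W$-algebras appear for
instance in \cite{BFFR}.

Finally, we mention the work of Chen, Cheng and Mazorchuk
\cite{CCM,CC2}, which extends the quotient functor theorem of \cite{BG}
to other Lie superalgebras by means of Backelin's functor. That functor
takes Verma supermodules to standard Whittaker modules \cite{C,CC1}.
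These are induced $\g$-modules, and to recover Theorem~\ref{main} in
this way one would still have to match them with the $W$-modules
$\overline M(\tabA)$.

\vspace{2mm}
\noindent
{\em Notation.}
Our conventions agree with those of \cite{BG}. In particular,
$\parity:\C\to\Z/2$ is a fixed function with $\parity(0)=\bar 0$ and
$\parity(z+1)=\parity(z)+\bar 1$. Brackets are supercommutators, and
$\sigma_r$ is the $r$th elementary symmetric polynomial. The letter
$\kk$ stands for a commutative $\C$-algebra. A $\g$-module or $W$-module
{\em over $\kk$} is a module for $\kk\otimes U(\g)$ or $\kk\otimes W$.

\section{Verma supermodules for the general linear Lie superalgebra}

In this section, we introduce two families of Verma supermodules for
$\g$, then check that they agree when the highest weight is generic.

\subsection{Combinatorics}
Fix integers $0\leq m\leq n$ and $s_-,s_+\geq 0$ with $s_-+s_+=n-m$. The
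associated {\em pyramid} has boxes $1,\dots,m+n$, placed so that
\begin{align*}
\row(i)&=1,&\col(i)&=s_-+i&&(1\leq i\leq m),\\
\row(m+j)&=2,&\col(m+j)&=j&&(1\leq j\leq n).
\end{align*}
A {\em tableau} $\tabA=\substack{a_1\cdots a_m\\ b_1\cdots b_n}$ over
$\kk$ has an entry $a_i\in\kk$ in box $i$ and an entry $b_j\in\kk$ in
box $m+j$. We put $b(\tabA):=b_1+\cdots+b_n$. As well as the usual order
$<$ on the boxes, we need the order $<'$ which lists the columns from
left to right, reading each one from top to bottom.

\subsection{Gradings}
The matrix unit $e_{i,j}\in\g=\gl_{m|n}(\C)$ has parity $|i|+|j|$, where
$|i|=\bar 0$ in the first row and $|i|=\bar 1$ in the second. Let $\g_+$
and $\g_-$ be the upper right and lower left odd blocks of $\g$. Each is
an Abelian subalgebra normalized by $\g_{\bar 0}$. In particular,
$U(\g_-)$ is an exterior algebra.

From now on, the words {\em degree} and {\em homogeneous} refer to the
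$\Z$-grading on $\g=\bigoplus_d\g(d)$ and on $U(\g)$ given by
$\deg(e_{i,j}):=\col(j)-\col(i)$. Put
$$
\m:=\bigoplus_{d<0}\g(d),\qquad
\p:=\bigoplus_{d\geq 0}\g(d),\qquad
\rr:=\bigoplus_{d>0}\g(d),\qquad
\p_-:=\p\cap\g_-.
$$
The supertrace form $(\cdot,\cdot)$ is invariant, and it puts
$\g_+(-d)$ and $\g_-(d)$ in duality. Let $\ft$ be the diagonal
subalgebra, with coordinate functions $\delta_1,\dots,\delta_{m+n}$. The
induced form on $\ft^*$ is $(\delta_i,\delta_j)=(-1)^{|i|}\delta_{i,j}$.

\subsection{Verma supermodules}
Let $\fb$ and $\fb'$ be the Borel subalgebras spanned by the $e_{i,j}$
with $i\leq j$ and with $i\leq' j$, respectively. Note that
\begin{equation}\label{borels}
\fb'=\ft\oplus\g_+(0)\oplus\rr,\qquad
\p=\g_-(0)\oplus\fb'=\p_-\oplus(\p\cap\fb),
\end{equation}
and that $\dim\g_-(0)=m$. Let $\Delta$ and $\Delta'$ be the sets of
roots of $\fb$ and $\fb'$. The set $\Gamma:=\Delta\setminus\Delta'$
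consists of the odd roots $\delta_i-\delta_j$ with $i\leq m<j$ and
$\col(j)<\col(i)$. Their negatives are the roots of $\rr\cap\g_-$. Hence
\begin{equation}\label{N}
N:=|\Gamma|=m s_-+\tbinom m2=\dim\p_--m.
\end{equation}
Define $\rho\in\ft^*$ by
$$
(\rho,\delta_j):=\#\{i\leq j\mid \row(i)=2\}-\#\{i<j\mid \row(i)=1\},
$$
and define $\rho'$ in the same way using $<'$. The two orders disagree
exactly on the pairs $i,j$ occurring in $\Gamma$, so
$\rho'=\rho+\sum_{\gamma\in\Gamma}\gamma$.

For a tableau $\tabA$ over $\kk$, let
$\lambda_\tabA,\lambda'_\tabA\in\kk\otimes\ft^*$ be the weights for
which $(\lambda_\tabA+\rho,\delta_j)$ and
$(\lambda'_\tabA+\rho',\delta_j)$ both equal the entry in box $j$. Let
$M_\kk(\tabA)$ be the Verma module over $\kk$ induced from the character
$\lambda_\tabA$ of $\fb$, with canonical generator $v$. Let
$M'_\kk(\tabA)$ be the one induced from the character $\lambda'_\tabA$
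of $\fb'$, with canonical generator $v'$. We write $M(\tabA)$ for
$M_\C(\tabA)$, and make it a supermodule as in \cite{BG} by giving $v$
the parity
\begin{equation}\label{parity}
\parity\big((\lambda_\tabA,\delta_{m+1}+\cdots+\delta_{m+n})\big)
+\lceil(n-m)/2\rceil+m s_-.
\end{equation}
The $\Z/2$-gradings on modules will play no role until the last
paragraph of the proof of Theorem~\ref{main}.

\subsection{The generic tableau}
Let $R:=\C[t_1,\dots,t_{m+n}]$, let $K$ be its field of fractions, and
let $\tabT$ be the tableau with the indeterminate $t_j$ in box $j$.

\begin{Lemma}\label{generic}
Let $\omega'$ be the product, in any order, of the $N$ matrix units in
$\rr\cap\g_-$. There is an isomorphism
$M'_K(\tabT)\stackrel{\sim}{\to}M_K(\tabT)$ with $v'\mapsto\omega'v$.
\end{Lemma}

\begin{proof}
The vector $\omega'v$ is non-zero and has weight
$\lambda_\tabT-\sum_{\gamma\in\Gamma}\gamma=\lambda'_\tabT$. A PBW
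monomial involves each odd root at most once, and
$\Delta'=(\Delta\setminus\Gamma)\cup(-\Gamma)$. So all weights of
$M_K(\tabT)$ lie in $\lambda'_\tabT-\N\Delta'$. Thus $\omega'v$ is a
$\fb'$-highest weight vector, and there is a non-zero homomorphism with
$v'\mapsto\omega'v$.

It now suffices to see that both modules are irreducible. Consider
either one, and call its highest weight $\lambda$. The Casimir element
acts on a highest weight vector of weight $\mu$ by $(\mu,\mu+\kappa)$,
where $\kappa\in\ft^*$ depends only on the Borel subalgebra. A non-zero
proper submodule would contain a highest weight vector of weight
$\lambda-\beta$ with $0\neq\beta\in\ft^*$. Comparing eigenvalues would
give $2(\lambda,\beta)=(\beta,\beta-\kappa)\in\C$, whereas
$(\lambda,\beta)$ is a non-constant polynomial in the $t_j$.
\end{proof}

\section{Principal \texorpdfstring{$W$}{W}-algebras and Whittaker
coinvariants}

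We first recall the definitions of $W$ and of its Verma supermodules.
Then we compute the coinvariants of $M'_K(\tabT)$, find a spanning set
for the coinvariants of $M_\kk(\tabA)$, and combine the two to prove the
main theorem.

\subsection{The principal \texorpdfstring{$W$}{W}-superalgebra}
Let $e\in\g(1)$ be the sum of the $e_{i,i+1}$ with $\row(i)=\row(i+1)$,
and put $\chi(x):=(x,e)$ for $x\in\g$. This functional vanishes on $\p$
and on $\g_\pm$, and it restricts to a character of $\m$. With
$\m_\chi:=\{x-\chi(x)\mid x\in\m\}$, the PBW theorem gives a
decomposition of right $U(\p)$-modules
\begin{equation}\label{pbw}
U(\g)=U(\p)\oplus\m_\chi U(\g).
\end{equation}
By definition,
$W:=\{u\in U(\p)\mid u\,\m_\chi\subseteq\m_\chi U(\g)\}$. For a
$\g$-module $M$ over $\kk$, the quotient $H_0(M):=M/\m_\chi M$ is a
$W$-module over $\kk$. We write $\overline z$ for the image in $H_0(M)$
of $z\in M$. Being a cokernel, $H_0$ commutes with every change of
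scalars $\kk\to\kk'$.

Here are the generators of $W$ from \cite[\S4]{BBG}. Set
$\tilde e_{i,j}:=(-1)^{|i|}e_{i,j}+\delta_{i,j}(\rho',\delta_j)$. For
$k,l\in\{1,2\}$, $c\in\{0,1\}$ and $r\geq 1$, let
\begin{equation}\label{gens}
t^{(r)}_{k,l;c}:=\sum_{s=1}^r\
\sum_{\substack{i_1,\dots,i_s\\ j_1,\dots,j_s}}
(-1)^{r-s+\#\{a<s\,\mid\,\row(j_a)\leq c\}}\,
\tilde e_{i_1,j_1}\cdots\tilde e_{i_s,j_s},
\end{equation}
where the boxes in the inner sum satisfy the following conditions:
\begin{itemize}
\item[(a)] $\row(i_1)=k$, $\row(j_s)=l$, and $\row(i_{a+1})=\row(j_a)$
for $a<s$;
\item[(b)] the $e_{i_a,j_a}$ lie in $\p$, and their degrees add up to
$r-s$;
\item[(c)] for $a<s$, we have $\col(i_{a+1})>\col(j_a)$ if and only if
$\row(j_a)>c$.
\end{itemize}
By \cite[Theorems 4.5 and 6.1]{BBG}, the elements
\begin{align*}
d_1^{(r)}&:=t^{(r)}_{1,1;0}\quad(1\leq r\leq m),&
e^{(r)}&:=t^{(r)}_{1,2;1}\quad(s_+<r\leq s_++m),\\
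d_2^{(r)}&:=t^{(r)}_{2,2;1}\quad(1\leq r\leq n),&
f^{(r)}&:=t^{(r)}_{2,1;1}\quad(s_-<r\leq s_-+m)
\end{align*}
lie in $W$, and the ordered supermonomials in them, with the $f$'s on
the left and the $e$'s on the right, form a basis of $W$. Superscripts
will always lie in these ranges.

For $1\leq k\leq m$, abbreviate $f^{(s_-+k)}$ to $f_k$. Separating off
the terms with $s=1$ in (\ref{gens}), we see that
\begin{equation}\label{leading}
f_k=\pm\phi_k+(\text{terms of lower degree in $U(\p)$}),
\end{equation}
where $\phi_k:=\sum_{i=1}^{m-k+1}e_{m+i,i+k-1}$ is the sum of the matrix
units in $\g_-(s_-+k-1)$. Also $d_1^{(1)}$ equals
$e_{1,1}+\cdots+e_{m,m}$ plus a constant, so that
$[d_1^{(1)},e_{i,j}]=(\row(j)-\row(i))e_{i,j}$. Using (a), we get
\begin{equation}\label{lower}
[d_1^{(1)},y]=-y\quad(y\in\g_-),\qquad\qquad[d_1^{(1)},f_k]=-f_k.
\end{equation}
For $I\subseteq\{1,\dots,m\}$, let $f_I$ and $\phi_I$ be the products of
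the $f_k$ and of the $\phi_k$ over $k\in I$, taken in increasing order.

\subsection{Verma supermodules for \texorpdfstring{$W$}{W}}
Let $\tabA=\substack{a_1\cdots a_m\\ b_1\cdots b_n}$ be a tableau over
$\kk$. An element $z$ of a $W$-module over $\kk$ is a {\em highest
weight vector of type $\tabA$} if, for all $r$,
\begin{equation}\label{hw}
\begin{gathered}
d_1^{(r)}z=\sigma_r(a_1,\dots,a_m)z,\qquad
d_2^{(r)}z=\sigma_r(b_1,\dots,b_n)z,\\
e^{(r)}z=0.
\end{gathered}
\end{equation}
When $\kk=\C$, the {\em Verma supermodule} $\overline M(\tabA)$ is the
$W$-supermodule generated by a vector $\overline m_\tabA$ of parity
$\parity(b(\tabA))$ subject only to the relations (\ref{hw}). In view of
the basis of $W$ just described, it is spanned by the $2^m$ vectors
$f_I\overline m_\tabA$.

\subsection{Whittaker coinvariants of
\texorpdfstring{$M'_K(\tabT)$}{M'(T)}}
Since $\fb'\subseteq\p$, the coinvariants of Verma modules for $\fb'$
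are easy to find.

\begin{Lemma}\label{prime}
The space $H_0(M'_K(\tabT))$ has dimension $2^m$ over $K$, and
$\overline{v'}$ is a non-zero highest weight vector of type $\tabT$.
\end{Lemma}

\begin{proof}
Induction in stages gives $M'_K(\tabT)=U(\g)\otimes_{U(\p)}V$, where $V$
is the $\p$-module over $K$ induced from the $\fb'$-module $Kv'$. We
have $\dim_K V=2^m$ by (\ref{borels}), and $V$ maps bijectively onto
$H_0(M'_K(\tabT))$ by (\ref{pbw}). It remains to verify (\ref{hw}) for
$v'$.

The ideal $\rr$ of $\p$ kills $v'$, hence it kills $V$. So in
(\ref{gens}) we need only consider monomials all of whose factors have
degree zero; for these, $s=r$. Note that $\tilde e_{j,j}v'=t_jv'$ and
$\g_+(0)v'=0$. We claim that such a monomial in $d_1^{(r)}$, $d_2^{(r)}$
or $e^{(r)}$ kills $v'$ if it has an off-diagonal factor. For
$d_2^{(r)}$ and $e^{(r)}$, this is because the rightmost off-diagonal
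factor lies in $\g_+(0)$, by (a). For $d_1^{(r)}$, the leftmost one lies
in $\g_+(0)$, and the factors supercommute because they belong to
distinct columns, by (c). This proves the claim.

There are no purely diagonal monomials in $e^{(r)}$. Those in
$d_i^{(r)}$ add up to $\sigma_r(\tilde e_{j,j}\mid\row(j)=i)$, by (c).
This gives (\ref{hw}).
\end{proof}

\subsection{Whittaker coinvariants of
\texorpdfstring{$M(\tabA)$}{M(A)}}
The matrix units $e_{m+1,1},\dots,e_{m+1,m}$ all lie in $\p_-$. Let
$y_1,\dots,y_N$ be the remaining matrix units in $\p_-$; their number is
given by (\ref{N}). Since $\phi_k$ is $e_{m+1,k}$ plus a sum of $y$'s,
\begin{equation}\label{basis}
\phi_1,\dots,\phi_m,\ y_1,\dots,y_N
\end{equation}
is a homogeneous basis of $\p_-$. Put $\omega:=y_1\cdots y_N$.

\begin{Lemma}\label{dual}
For $1\leq k\leq N$, there is an element $x_k\in\m\cap\g_+$ of degree
$-1-\deg(y_k)$ such that $\chi([x_k,y_l])=\delta_{k,l}$ and
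$\chi([x_k,\phi_j])=0$ for all $l$ and $j$.
\end{Lemma}

\begin{proof}
The centralizer of $e$ in $\g_-$ is the space of linear maps
$\C^m\to\C^n$ intertwining the two Jordan blocks of $e$, so it has
dimension $\min(m,n)=m$. It contains the Toeplitz matrices
$\phi_1,\dots,\phi_m$, which therefore span it. Hence the elements
$[y_l,e]\in\g_-(1+\deg(y_l))$ are linearly independent. By duality,
there exists $x_k\in\g_+(-1-\deg(y_k))$ with
$(x_k,[y_l,e])=\delta_{k,l}$ for all $l$. Now use the identity
$\chi([x,y])=(x,[y,e])$.
\end{proof}

The next lemma is the key step.

\begin{Lemma}\label{span}
Let $\tabA$ be a tableau over $\kk$, and put $w:=\overline{\omega v}$.
The $2^m$ vectors $f_Iw$ span $H_0(M_\kk(\tabA))$ over $\kk$.
\end{Lemma}

\begin{proof}
Let $F_d$ be the $\kk$-span of the vectors $\overline{uv}$ for
homogeneous $u\in U(\p)$ of degree at most $d$. Then $F_{-1}=0$, and the
union of the $F_d$ is $H_0(M_\kk(\tabA))$ by (\ref{pbw}). We have
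$U(\p)=U(\p_-)U(\p\cap\fb)$, and $\fb$ acts on $v$ by scalars. So
$F_d/F_{d-1}$ is spanned by the vectors $\overline{uv}$ in which $u$ is
a product of distinct elements of (\ref{basis}) with $\deg(u)=d$. By
induction on $d$, it is enough to show that each such vector is
congruent modulo $F_{d-1}$ either to some $\pm f_Iw$ or to zero.

If $u$ involves every $y_k$, then $u=\pm\phi_I\omega$ for some $I$, and
(\ref{leading}) gives $\overline{uv}\equiv\pm f_Iw\pmod{F_{d-1}}$.

Suppose instead that $u$ does not involve $y_k$. Write $u=z_1\cdots z_s$
with factors from (\ref{basis}), put $z_0:=y_k$, and let $u_i$ be the
product $z_0z_1\cdots z_s$ with $z_i$ left out. Thus $u_0=u$, and
$x_kz_0\cdots z_s$ has degree $d-1$. Commute $x_k$ to the right, where
it kills $v$, and then move each even element $[x_k,z_i]$ to the left.
Since $\g_{\bar 0}$ normalizes $\g_-$, the result is
\begin{equation}\label{key}
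x_kz_0\cdots z_sv=\sum_{i=0}^s(-1)^i[x_k,z_i]\,u_iv+u'v
\end{equation}
for some $u'\in U(\g_-)$ of degree $d-1$. Consider the images of these
terms in $H_0(M_\kk(\tabA))/F_{d-1}$.
\begin{itemize}
\item The left hand side gives zero, since $x_k\in\m$ and $\chi(x_k)=0$.
\item The term $u'v$ gives zero, since
$U(\g_-)=U(\p_-)\oplus(\m\cap\g_-)U(\g_-)$ as graded spaces and
$\m\cap\g_-\subseteq\m_\chi$.
\item The term $[x_k,z_i]u_iv$ gives
$\chi([x_k,z_i])\,\overline{u_iv}$. This is clear if $[x_k,z_i]\in\m$.
Otherwise the homogeneous element $[x_k,z_i]$ lies in $\p$. Then $\chi$
vanishes on it, and $[x_k,z_i]u_i$ is an element of $U(\p)$ of degree
$d-1$, so both expressions are zero.
\end{itemize}
By Lemma~\ref{dual}, $\chi([x_k,z_i])$ is $1$ for $i=0$ and $0$ for
$i>0$. So (\ref{key}) says that $\overline{uv}\in F_{d-1}$.
\end{proof}

\begin{Theorem}[Brundan--Goodwin]\label{main}
For every tableau $\tabA$ over $\C$, there is an isomorphism of
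$W$-supermodules
$$
\overline M(\tabA)\stackrel{\sim}{\to}H_0(M(\tabA)),\qquad
\overline m_\tabA\mapsto\overline{\omega v}.
$$
\end{Theorem}

\begin{proof}
Let $H:=H_0(M_R(\tabT))$ and $w:=\overline{\omega v}\in H$. By
Lemmas~\ref{generic} and \ref{prime}, the space
$K\otimes_RH=H_0(M_K(\tabT))$ has dimension $2^m$, and
$w':=\overline{\omega'v}$ is a non-zero highest weight vector of type
$\tabT$ in it. By Lemma~\ref{span}, the $2^m$ vectors $f_Iw$ span $H$
over $R$. Their images therefore form a $K$-basis of $K\otimes_RH$. It
follows that they form an $R$-basis of $H$, and that $H$ embeds into
$K\otimes_RH$.

Both $\omega$ and $\omega'$ are products of $N$ elements of $\g_-$. So
(\ref{lower}) shows that $w$ and $w'$ are eigenvectors for $d_1^{(1)}$
with the same eigenvalue $\theta$, and that $f_Iw$ has eigenvalue
$\theta-|I|$. Hence $w'$ is a non-zero $K$-multiple of $w$. Consequently
$w$ is a highest weight vector of type $\tabT$ in $K\otimes_RH$, and so
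also in $H$.

Now specialize along the homomorphism $R\to\C$ which takes $\tabT$ to
$\tabA$. We have $\C\otimes_RH=H_0(M(\tabA))$. In this module,
$\overline{\omega v}$ is a highest weight vector of type $\tabA$, and
the vectors $f_I\overline{\omega v}$ form a basis. So there is a
homomorphism $\overline M(\tabA)\to H_0(M(\tabA))$ with
$\overline m_\tabA\mapsto\overline{\omega v}$. It takes the spanning
family $(f_I\overline m_\tabA)$ to a basis, hence it is bijective.

Finally, we check that this isomorphism is even. Since
$(\rho,\delta_{m+j})=j-m$, we have
$(\lambda_\tabA,\delta_{m+1}+\cdots+\delta_{m+n})
=b(\tabA)-\binom{n+1}2+mn$. By (\ref{N}) and (\ref{parity}), the parity
of $\omega v$ differs from $\parity(b(\tabA))$ by the class modulo $2$
of
$$
\binom{n+1}2-mn+\binom m2+\Big\lceil\frac{n-m}2\Big\rceil
=\binom{n-m+1}2+\Big\lceil\frac{n-m}2\Big\rceil.
$$
This number is even, because the sum $1+2+\cdots+(n-m)$ has exactly
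$\lceil(n-m)/2\rceil$ odd terms.
\end{proof}

\begin{Remark}
The two vectors $w$ and $w'$ have different roles: the highest weight is
visible on $w'$, but $w'$ may vanish on specialization. For example, let
$m=1$, $n=2$ and $s_-=1$, so that $\omega=e_{3,1}$ and
$\omega'=e_{2,1}$. In $M(\tabA)$ we have
$$
e_{1,2}e_{3,1}e_{2,1}v=e_{3,2}\,\omega'v-(a_1-b_1)\,\omega v.
$$
As $e_{1,2}$ and $e_{3,2}+1$ lie in $\m_\chi$, this gives
$\overline{\omega'v}=(b_1-a_1)\,\overline{\omega v}$.
\end{Remark}

\begin{thebibliography}{BFFR}

\bibitem[BFFR]{BFFR}
A. Braverman, B. Feigin, M. Finkelberg and L. Rybnikov,
A finite analog of the AGT relation I: finite $W$-algebras and
quasimaps' spaces,
{\em Comm. Math. Phys.} {\bf 308} (2011), 457--478; \arxiv{1008.3655}.

\bibitem[BBG]{BBG}
J. Brown, J. Brundan and S. M. Goodwin,
Principal $W$-algebras for $\mathrm{GL}(m|n)$,
{\em Algebra Number Theory} {\bf 7} (2013), 1849--1882;
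\arxiv{1205.0992}.

\bibitem[BG]{BG}
J. Brundan and S. M. Goodwin,
Whittaker coinvariants for $\mathrm{GL}(m|n)$,
{\em Adv. Math.} {\bf 347} (2019), 273--339; \arxiv{1612.08152}.

\bibitem[BGK]{BGK}
J. Brundan, S. M. Goodwin and A. Kleshchev,
Highest weight theory for finite $W$-algebras,
{\em Int. Math. Res. Not.} (2008), no. 15, Art. ID rnn051;
\arxiv{0801.1337}.

\bibitem[C]{C}
C.-W. Chen,
Whittaker modules for classical Lie superalgebras,
\arxiv{2101.08107}.

\bibitem[CC1]{CC1}
C.-W. Chen and S.-J. Cheng,
Whittaker categories of quasi-reductive Lie superalgebras and quantum
symmetric pairs, \arxiv{2208.08778}.

\bibitem[CC2]{CC2}
C.-W. Chen and S.-J. Cheng,
Whittaker categories of quasi-reductive Lie superalgebras and principal
finite $W$-superalgebras, \arxiv{2305.05550}.

\bibitem[CCM]{CCM}
C.-W. Chen, S.-J. Cheng and V. Mazorchuk,
Whittaker categories, properly stratified categories and Fock space
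categorification for Lie superalgebras, \arxiv{2203.00541}.

\bibitem[J]{J}
J. C. Jantzen,
{\em Moduln mit einem h\"ochsten Gewicht},
Lecture Notes in Math. 750, Springer, 1979.

\bibitem[P]{P}
A. Premet,
Special transverse slices and their enveloping algebras (with an
appendix by S. Skryabin),
{\em Adv. Math.} {\bf 170} (2002), 1--55.

\end{thebibliography}

\end{document}
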